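# Quasi-coherent sheaves on a product of stacks: a short proof by descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that the category of finitely presented sheaves on a product of two Adams stacks is Kelly's tensor product of the categories of the two factors. We give a short proof that uses only faithfully flat descent and the Gabriel–Ulmer theorem. It needs neither Tannaka duality nor the resolution property. The same argument applies to quasi-compact quasi-separated Artin stacks, for which the formula was conjectured by Brandenburg.

## 1. Introduction

Fix a commutative ring $R$. Stacks and their products are over $R$. Categories are $R$-linear, and functors are $R$-linear in each variable.

A *geometric stack* $X$ is the fpqc stack associated to a flat groupoid $X_1\rightrightarrows X_0$ of affine schemes. These are the "algebraic stacks" of [S1]. Write $Q(X)$ for the category of quasi-coherent sheaves. Write $Q_{\rm fp}(X)$ for the full subcategory of sheaves whose pullback to $X_0$ is a finitely presented module.

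We say that $X$ *has enough finitely presented sheaves* if $Q_{\rm fp}(X)$ generates $Q(X)$. It is an *Adams stack* if the dualizable sheaves generate $Q(X)$. Dualizable modules are finitely generated projective, so Adams stacks have enough finitely presented sheaves.

For finitely cocomplete categories, let $\operatorname{Rex}(\mathcal A_1,\dots,\mathcal A_n;\mathcal E)$ be the category of functors $\mathcal A_1\times\dots\times\mathcal A_n\to\mathcal E$ that are right exact in each variable. *Kelly's tensor product* [K1, §6.5] is a finitely cocomplete category $\mathcal A\boxtimes\mathcal B$ with a functor $Z\in\operatorname{Rex}(\mathcal A,\mathcal B;\mathcal A\boxtimes\mathcal B)$ such that restriction along $Z$ is an equivalence
$$\operatorname{Rex}(\mathcal A\boxtimes\mathcal B;\mathcal E)\xrightarrow{\ \sim\ }\operatorname{Rex}(\mathcal A,\mathcal B;\mathcal E)$$
for every finitely cocomplete $\mathcal E$.

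For sheaves $M$ on $X$ and $N$ on $Y$, the *external product* is $M\boxtimes N=\mathrm{pr}_X^*M\otimes\mathrm{pr}_Y^*N$.

**Theorem 1.** *Let $X$ and $Y$ be geometric stacks with enough finitely presented sheaves, for example Adams stacks. The external product induces an equivalence of symmetric monoidal $R$-linear categories*
$$Q_{\rm fp}(X)\boxtimes Q_{\rm fp}(Y)\simeq Q_{\rm fp}(X\times Y).$$

### Previous results

The case of Adams stacks is the main theorem of Schäppi's paper [S1, Theorem 1.7]. His proof combines:

- a characterization of the categories whose ind-completion is abelian;
- a Tannakian recognition theorem, and the embedding theorem of [S0];
- the closure of Adams stacks under products, and of weakly Tannakian categories under $\boxtimes$;
- a theorem on coproducts of symmetric pseudomonoids.

He later treated fibre products [S2]. Lowen, Ramos González and Shoikhet [LRS] proved the product formula for projective schemes using linear sites.

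Brandenburg [B] treated fibre products of quasi-compact quasi-separated (qcqs) schemes by developing a localization theory for tensor categories. He also obtained the product formula when one of the two factors is a qcqs Artin stack, and conjectured it when both are [B, Remark 6.11].

Stefanich [St, Theorem 1.0.6(3)] proved the fibre product formula for $Q$ for quasi-compact stacks with quasi-affine diagonal, over a base with affine diagonal. He obtains it as an application of a 1-affineness theorem for sheaves of categories, in an $\infty$-categorical framework. So it was already known that the resolution property can be dropped.

### What is new

The main contribution is the proof, which is complete in §§2–3 and uses none of the results just listed. Put $\mathcal A=Q_{\rm fp}(X)$, and let $Y_\bullet$ be the nerve of a flat affine groupoid presenting $Y$. The idea is the chain of equivalences
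$$Q(X\times Y)\simeq\lim_n Q(X\times Y_n)\simeq\lim_n\operatorname{Lex}(\mathcal A^{\rm op},Q(Y_n))\simeq\operatorname{Lex}(\mathcal A^{\rm op},Q(Y)),$$
where Lex denotes left exact functors and the limits are taken along the face maps. The only computation needed is that Hom out of a finitely presented sheaf commutes with flat extension of scalars.

The remaining sections are supplements. In §4 we deduce Theorems 1.4 and 1.8 of [S1]. In §5 we extend Theorem 1 to qcqs Artin stacks. To my knowledge this extension is new outside the cases covered by [B] and [St]. An independent appendix gives a short proof of [S1, Theorem 1.3]. We do not reprove the recognition theorem or the relative tensor product formulas.

Some of the ideas have precedents. Kelly [K1] describes his tensor product by left exact functors. Objects with a ring action in an abelian category, and their descent, appear in [G]. Reduction to an affine factor is familiar in derived geometry [BFN; GR, Chapter 3], where dualizability lets one move a tensor product past a limit. The abelian category $Q(X)$ is usually not dualizable [BCJ], and here flatness of the face maps does that job instead.

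## 2. Two standard facts

**(D) Faithfully flat descent** [SGA1, VIII]. Let $Y$ be a geometric stack. Put $Y_1=Y_0\times_YY_0$ and $Y_2=Y_0\times_YY_0\times_YY_0$. These schemes are affine, and the face maps (the projections) between $Y_2,Y_1,Y_0$ are flat.

For any stack $X$, pullback identifies $Q(X\times Y)$ with the category of *cartesian systems*. Such a system consists of sheaves $F_n\in Q(X\times Y_n)$ for $n=0,1,2$, and isomorphisms $f^*F_m\cong F_n$ for the face maps and their composites $f\colon Y_n\to Y_m$, compatible with composition.

In particular, $Q(Y)$ is the category of cartesian systems of modules. Since the face maps are flat, it is a cocomplete abelian category in which kernels and colimits are computed levelwise. The subcategory $Q_{\rm fp}(Y)$ is essentially small and closed under finite colimits. Morphisms are given by
$$\operatorname{Hom}(M,F)=\ker\bigl(\operatorname{Hom}(M_0,F_0)\to\operatorname{Hom}(M_1,F_1)\bigr),\tag{1}$$
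where the arrow is the difference of the two pullbacks.

For the second fact, let $\mathcal A$ be essentially small and finitely cocomplete. Let $\operatorname{Lex}(\mathcal A^{\rm op},\mathcal C)$ be the category of functors $\mathcal A^{\rm op}\to\mathcal C$ that send cokernels in $\mathcal A$ to kernels. Put
$$L(\mathcal A)=\operatorname{Lex}(\mathcal A^{\rm op},\mathrm{Mod}_R),\qquad L(\mathcal A,\mathcal B)=\operatorname{Lex}(\mathcal A^{\rm op},L(\mathcal B)).$$
Kernels in $L(\mathcal B)$ are pointwise. So $L(\mathcal A,\mathcal B)$ consists of the functors $\mathcal A^{\rm op}\times\mathcal B^{\rm op}\to\mathrm{Mod}_R$ that are left exact in each variable. An object $C$ is *finitely presentable* if $\operatorname{Hom}(C,-)$ preserves filtered colimits.

**(GU) The Gabriel–Ulmer theorem** ([GU]; [AR, Chapter 1]; [K2, §7] for the linear version). Let $\mathcal C$ be a cocomplete abelian category generated by a set $\mathcal G$ of finitely presentable objects. Then the subcategory $\mathcal C_{\rm fp}$ of finitely presentable objects is the closure of $\mathcal G$ under finite colimits, and $C\mapsto\operatorname{Hom}(-,C)$ is an equivalence $\mathcal C\simeq L(\mathcal C_{\rm fp})$.

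## 3. Proof of Theorem 1

An *action* of a commutative $R$-algebra $B$ on an object $F$ is an $R$-algebra map $B\to\operatorname{End}(F)$. If $B$ acts on $F\in Q(X)$ and $B'$ is a $B$-algebra, then $B'\otimes_BF$ denotes the sheaf given by the cartesian system $(B'\otimes_BF_n)_n$.

**Lemma 2.** *Let $X$ be a geometric stack and $M\in Q_{\rm fp}(X)$. Then $M$ is a finitely presentable object of $Q(X)$. If $B$ acts on $F\in Q(X)$ and $B'$ is a flat $B$-algebra, then the map*
$$\beta\colon B'\otimes_B\operatorname{Hom}_X(M,F)\to\operatorname{Hom}_X(M,B'\otimes_BF),\qquad b\otimes\varphi\mapsto\bigl(m\mapsto b\otimes\varphi(m)\bigr),$$
*is bijective.*

*Proof.* A finite presentation of the module $M_n$ exhibits $\operatorname{Hom}(M_n,F_n)$ as the kernel of a map $F_n^{\,r}\to F_n^{\,s}$, naturally in $F$. By (1), $\operatorname{Hom}_X(M,F)$ is therefore built from $F_0$ and $F_1$ by finite products and kernels. These commute with filtered colimits and with the exact functor $B'\otimes_B-$. ∎

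Now let $X$ and $Y$ be as in Theorem 1, and put $\mathcal A=Q_{\rm fp}(X)$ and $\mathcal B=Q_{\rm fp}(Y)$. By Lemma 2 and (GU), these are exactly the subcategories of finitely presentable objects, and
$$Q(X)\simeq L(\mathcal A),\qquad Q(Y)\simeq L(\mathcal B).\tag{2}$$

**Proposition 3.** *The functor*
$$Q(X\times Y)\to L(\mathcal A,\mathcal B),\qquad F\mapsto\bigl((M,N)\mapsto\operatorname{Hom}(M\boxtimes N,F)\bigr),$$
*is an equivalence.*

*Proof.* **Step 1: an affine factor.** Let $V=\operatorname{Spec}B$. The projection $X\times V\to X$ is affine, so a sheaf on $X\times V$ is an object of $Q(X)$ with a $B$-action. An object of $L(\mathcal A)$ with a $B$-action is a left exact functor with values in $B$-modules. Hence (2) gives an equivalence
$$\Phi_V\colon Q(X\times V)\xrightarrow{\ \sim\ }\operatorname{Lex}(\mathcal A^{\rm op},\mathrm{Mod}_B),\qquad\Phi_V(F)(M)=\operatorname{Hom}_X(M,F).$$
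For a $B$-module $N$ we have $M\boxtimes N=M\otimes_RN$. The tensor–hom adjunction is a natural bijection
$$\operatorname{Hom}_{X\times V}(M\boxtimes N,F)\cong\operatorname{Hom}_B(N,\Phi_V(F)(M)),\qquad g\mapsto\bigl(n\mapsto g(-\otimes n)\bigr).\tag{3}$$

**Step 2: flat base change.** Let $f\colon V'=\operatorname{Spec}B'\to V$ be flat. On both sides of $\Phi_V$, pullback is $f^*=B'\otimes_B-$. By flatness it takes left exact functors to left exact functors. Lemma 2 gives a natural isomorphism
$$\beta_f\colon f^*\Phi_V(F)\xrightarrow{\ \sim\ }\Phi_{V'}(f^*F).$$
The formula for $\beta$ shows that these isomorphisms are compatible with composition of flat maps.

They are also compatible with (3): if $g$ corresponds to $h$, then $f^*g$ corresponds to $\beta_f\circ f^*h$. Indeed, both resulting maps send $b\otimes n$ to $m\mapsto b\otimes g(m\otimes n)$.

**Step 3: descent.** Apply Steps 1 and 2 to $Y_0,Y_1,Y_2$ and their flat face maps. The equivalences $\Phi_{Y_n}$ and the isomorphisms $\beta_f$ identify cartesian systems of sheaves $F_n\in Q(X\times Y_n)$ with cartesian systems of left exact functors $H_n\colon\mathcal A^{\rm op}\to Q(Y_n)$.

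A cartesian system of functors is the same as a functor with values in cartesian systems, that is, a functor $H\colon\mathcal A^{\rm op}\to Q(Y)$. Kernels in $Q(Y)$ are levelwise, so $H$ is left exact if and only if all the $H_n$ are. By (D) we obtain an equivalence
$$\Phi\colon Q(X\times Y)\xrightarrow{\ \sim\ }\operatorname{Lex}(\mathcal A^{\rm op},Q(Y)).$$

By the last part of Step 2, a family of maps $g_n\colon M\boxtimes N_n\to F_n$ is a morphism of cartesian systems exactly when the corresponding family $h_n\colon N_n\to\Phi_{Y_n}(F_n)(M)$ is one. Therefore
$$\operatorname{Hom}_{X\times Y}(M\boxtimes N,F)\cong\operatorname{Hom}_Y(N,\Phi(F)(M)),$$
naturally in $M$, $N$ and $F$. So the functor in the proposition is isomorphic to $\Phi$ followed by the equivalence induced by $Q(Y)\simeq L(\mathcal B)$. ∎

The rest of the proof is formal.

**The universal property.** The stack $X\times Y$ is geometric, being presented by the product groupoid. Put $\mathcal D=Q_{\rm fp}(X\times Y)$. The external product maps $\mathcal A\times\mathcal B$ to $\mathcal D$ and is right exact in each variable.

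The functor in Proposition 3 is faithful, which means that the sheaves $M\boxtimes N$ generate $Q(X\times Y)$. By Lemma 2 and (GU), their closure under finite colimits is $\mathcal D$, and $Q(X\times Y)\simeq L(\mathcal D)$. Proposition 3 now says that restriction along the external product is an equivalence
$$\rho\colon L(\mathcal D)\xrightarrow{\ \sim\ }L(\mathcal A,\mathcal B).$$

Let $\mathcal E$ be finitely cocomplete. A functor $S$ into $\mathcal E$ is right exact if and only if $\operatorname{Hom}(S-,E)$ is left exact for all $E\in\mathcal E$. By the Yoneda lemma, $S\mapsto(E\mapsto\operatorname{Hom}(S-,E))$ therefore identifies

- $\operatorname{Rex}(\mathcal D;\mathcal E)^{\rm op}$ with the category of functors $G\colon\mathcal E\to L(\mathcal D)$ such that $G(-)(D)$ is representable for every $D$;
- $\operatorname{Rex}(\mathcal A,\mathcal B;\mathcal E)^{\rm op}$ with the category of functors $G'\colon\mathcal E\to L(\mathcal A,\mathcal B)$ such that $G'(-)(M,N)$ is representable for all $M,N$.

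Restriction along the external product becomes $G\mapsto\rho G$. Since $\rho$ is an equivalence, it remains to check that if $G(-)(D)$ is representable for all external products $D$, then it is representable for all $D\in\mathcal D$.

Each $G(E)$ sends finite colimits to limits, and a finite limit of functors $\operatorname{Hom}(E_i,-)$ is represented by $\operatorname{colim}E_i$. So the objects $D$ for which $G(-)(D)$ is representable are closed under finite colimits, and they exhaust $\mathcal D$.

Thus $\mathcal D$ has the universal property of $\mathcal K=\mathcal A\boxtimes\mathcal B$. We obtain an equivalence $S\colon\mathcal K\to\mathcal D$ with $SZ(M,N)\cong M\boxtimes N$ naturally.

**The monoidal structure.** Categories of right exact functors into $\mathcal E$ are finitely cocomplete. We may therefore apply the universal property one variable at a time, which gives equivalences
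$$\operatorname{Rex}(\mathcal K,\dots,\mathcal K;\mathcal E)\simeq\operatorname{Rex}(\mathcal A,\mathcal B,\dots,\mathcal A,\mathcal B;\mathcal E).\tag{4}$$
The symmetric monoidal structure of $\mathcal K$ is defined by extending, through (4), the componentwise tensor product and constraints of $\mathcal A\times\mathcal B$. Thus $Z(M,N)\otimes Z(M',N')\cong Z(M\otimes M',N\otimes N')$, and the unit is $Z(\mathcal O_X,\mathcal O_Y)$.

Pullback functors are strong symmetric monoidal. Hence so is the external product, with structure isomorphisms
$$(M\boxtimes N)\otimes(M'\boxtimes N')\cong(M\otimes M')\boxtimes(N\otimes N'),\qquad\mathcal O_{X\times Y}\cong\mathcal O_X\boxtimes\mathcal O_Y.$$
By (4), the first extends uniquely to a natural isomorphism $SK\otimes SK'\cong S(K\otimes K')$. The second gives the unit isomorphism for $S$.

The unit, symmetry and associativity axioms for $S$ are equalities of natural transformations between functors that are right exact in one, two and three variables respectively. After restriction along $Z$ they become the axioms for the external product, so they hold by (4). This proves Theorem 1. ∎

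## 4. Two consequences

The first is [S1, Theorem 1.4], without the resolution property.

**Corollary 4.** *Let $X$ and $Y$ be semi-separated noetherian schemes such that $X\times Y$ is noetherian. Then $\operatorname{Coh}(X\times Y)$ is the Deligne tensor product of $\operatorname{Coh}(X)$ and $\operatorname{Coh}(Y)$, as a symmetric monoidal category.*

*Proof.* A finite affine open cover presents each scheme as a geometric stack. On a noetherian scheme we have $Q_{\rm fp}=\operatorname{Coh}$, and every quasi-coherent sheaf is the union of its coherent subsheaves. So Theorem 1 applies. Deligne's product is an abelian category with Kelly's universal property for abelian targets $\mathcal E$, and $\operatorname{Coh}(X\times Y)$ is abelian. ∎

The second contains [S1, Theorem 1.8].

**Corollary 5.** *If $X$ and $Y$ are Adams stacks over a geometric stack $W$, then $X\times_WY$ is an Adams stack.*

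*Proof.* The external products generate $Q(X\times Y)$, and $\boxtimes$ preserves direct sums and epimorphisms in each variable. So the external products of dualizable sheaves generate, and these are dualizable.

We conclude as in [S1]. The map $i\colon X\times_WY\to X\times Y$ is a base change of the diagonal of $W$, hence affine. So its source is geometric, and $i^*i_*F\to F$ is an epimorphism for every $F$. Therefore the pullbacks of dualizable generators generate. ∎

## 5. Artin stacks

**Theorem 6.** *The conclusion of Theorem 1 holds for qcqs Artin stacks $X$ and $Y$ with enough finitely presented sheaves.*

The last hypothesis is automatic by a result of Rydh [R, Corollary B]: on a qcqs Artin stack, every quasi-coherent sheaf is a directed colimit of sheaves of finite presentation.

*Proof.* The stack $X\times Y$ is again a qcqs Artin stack. In §3, the assumption that $X$, $Y$ and $X\times Y$ are geometric served only to provide each with a three-term diagram of affine schemes, with flat face maps, satisfying (D). We construct such a diagram for any qcqs Artin stack $Y$.

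Choose a smooth surjection $Y_0\to Y$ with $Y_0$ affine. The algebraic spaces $P_1=Y_0\times_YY_0$ and $P_2=Y_0\times_YY_0\times_YY_0$ are qcqs. Choose a smooth surjection $Y_1\to P_1$ with $Y_1$ affine, and put
$$T=P_2\times_{P_1\times P_1\times P_1}(Y_1\times Y_1\times Y_1).$$
The points of $T$ are triples $(e_{01},e_{12},e_{02})$ of points of $Y_1$ whose images form a commutative triangle in the groupoid $P_1\rightrightarrows Y_0$.

The map $T\to P_2$ is smooth, surjective and quasi-compact. So $T$ is quasi-compact, and we can choose a smooth surjection $Y_2\to T$ with $Y_2$ affine. Each projection $T\to Y_1$ is smooth, being a composite of base changes of $Y_1\to P_1$ and $Y_0\to Y$. Thus $Y_2,Y_1,Y_0$ form a diagram with smooth face maps.

A cartesian system on $X\times Y_\bullet$ amounts to a sheaf on $X\times Y_0$ and an isomorphism $\theta$ between its two pullbacks to $X\times Y_1$, such that
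$$\theta_{e_{02}}=\theta_{e_{12}}\theta_{e_{01}}$$
on $X\times Y_2$, or equivalently on $X\times T$.

Let $e,e'$ be scheme-valued points of $Y_1$ over the same arrow $x\to y$ of $P_1$. Smooth-locally there is a point $u$ of $Y_1$ over $\mathrm{id}_y$. Both $(e,u,e)$ and $(e,u,e')$ lie in $T$, so $\theta_e=\theta_u\theta_e=\theta_{e'}$. Hence $\theta$ descends uniquely to $X\times P_1$. It satisfies the cocycle condition because $T$ covers $P_2$.

Cartesian systems are therefore the same as descent data for the smooth cover $X\times Y_0\to X\times Y$. So (D) holds, and §3 applies unchanged. ∎

For cocomplete $\mathcal E$, cocontinuous functors $L(\mathcal A)\to\mathcal E$ correspond to right exact functors $\mathcal A\to\mathcal E$ [AR, K2]. Hence Theorem 6 also shows that $Q(X\times Y)$ is the tensor product of $Q(X)$ and $Q(Y)$ as locally presentable $R$-linear categories. Together with Rydh's result, this gives the product formula conjectured in [B, Remark 6.11].

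## Appendix. Ind-abelian categories

Nothing above uses the following result, which is [S1, Theorem 1.3]. The original proof constructs a Grothendieck topology and uses sheafification. One can instead compare image and coimage directly.

**Theorem 7.** *Let $\mathcal A$ be essentially small and finitely cocomplete. Then $\mathcal C=\operatorname{Ind}(\mathcal A)$ is abelian if and only if:*

1. *every epimorphism in $\mathcal A$ is a cokernel;*
2. *whenever $p\colon W\to V$ and $f\colon A\to V$ in $\mathcal A$ satisfy $(\operatorname{coker}p)f=0$, there is an epimorphism $e\colon B\to A$ in $\mathcal A$ such that $fe$ factors through $p$.*

*Proof.* We use the basic properties of $\mathcal C\simeq L(\mathcal A)$ [AR, Chapter 1]. It is complete and cocomplete, and filtered colimits commute with kernels. Its objects and morphisms are filtered colimits of those of $\mathcal A$. The objects of $\mathcal A$ are finitely presentable. The inclusion $\mathcal A\to\mathcal C$ preserves cokernels, hence epimorphisms.

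Assume conditions 1 and 2. For $p\colon W\to V$ in $\mathcal C$, let $\pi\colon W\to C$ be the cokernel of $\ker p$, and let $K=\ker(\operatorname{coker}p)$. We must show that the canonical map $j\colon C\to K$ is invertible. Its formation commutes with filtered colimits, so we may assume that $p$ lies in $\mathcal A$. It suffices to show that $\operatorname{Hom}(A,j)$ is bijective for all $A\in\mathcal A$.

*Injectivity.* Let $a\colon A\to C$ satisfy $ja=0$. Write $\ker p$ as a filtered colimit of objects $A_i\in\mathcal A$. Then $a$ factors through some $C_i=\operatorname{coker}(A_i\to W)$. Apply condition 2 to $W\to C_i$, whose cokernel is zero. This gives an epimorphism $e\colon B\to A$ and a map $b\colon B\to W$ with $ae=\pi b$. From $ja=0$ we get $pb=0$. Hence $ae=\pi b=0$, and so $a=0$.

*Surjectivity.* Let $f\colon A\to K$. Condition 2 gives an epimorphism $e\colon B\to A$ and a map $b\colon B\to W$ with $fe=j\pi b$. By condition 1, $e$ is the cokernel of some $r$ in $\mathcal A$. Since $j\pi br=0$, injectivity gives $\pi br=0$. So $\pi b=ae$ for some $a\colon A\to C$, and then $ja=f$.

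Conversely, assume that $\mathcal C$ is abelian. In the situation of condition 2, the projection $A\times_VW\to A$ is an epimorphism. Write its source as a filtered colimit of objects $B_i\in\mathcal A$. Then $\operatorname{colim}_i\operatorname{coker}(B_i\to A)=0$. Since $A$ is finitely presentable, the map $A\to\operatorname{coker}(B_i\to A)$ is zero for some $i$. So $B_i\to A$ is the required epimorphism.

For condition 1, let $q\colon V\to U$ be an epimorphism in $\mathcal A$. Write $\ker q$ as a filtered colimit of objects $K_i\in\mathcal A$, and let $q_i\colon V\to U_i$ be the cokernel of $K_i\to V$. Then $U=\operatorname{colim}U_i$, so $\mathrm{id}_U$ lifts to some $s\colon U\to U_i$. Since $V$ is finitely presentable, we have $sq=q_i$ after increasing $i$. Now $s$ is both a split monomorphism and an epimorphism, hence invertible. So $q$ is a cokernel of $K_i\to V$. ∎

## References

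[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, LMS Lecture Note Series 189, 1994.

[B] M. Brandenburg, *Localizations of tensor categories and fiber products of schemes*, arXiv:2002.00383.

[BCJ] M. Brandenburg, A. Chirvasitu and T. Johnson-Freyd, *Reflexivity and dualizability in categorified linear algebra*, arXiv:1409.5934.

[BFN] D. Ben-Zvi, J. Francis and D. Nadler, *Integral transforms and Drinfeld centers in derived algebraic geometry*, J. Amer. Math. Soc. 23 (2010), 909–966.

[G] D. Gaitsgory, *The notion of category over an algebraic stack*, arXiv:math/0507192.

[GR] D. Gaitsgory and N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. I, AMS, 2017.

[GU] P. Gabriel and F. Ulmer, *Lokal präsentierbare Kategorien*, Lecture Notes in Math. 221, 1971.

[K1] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, LMS Lecture Note Series 64, 1982.

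[K2] G. M. Kelly, *Structures defined by finite limits in the enriched context, I*, Cahiers Topologie Géom. Différentielle 23 (1982), 3–42.

[LRS] W. Lowen, J. Ramos González and B. Shoikhet, *On the tensor product of linear sites and Grothendieck categories*, arXiv:1607.03608.

[R] D. Rydh, *Absolute noetherian approximation of algebraic stacks*, arXiv:2311.09208.

[S0] D. Schäppi, *A characterization of categories of coherent sheaves of certain algebraic stacks*, arXiv:1206.2764.

[S1] D. Schäppi, *Ind-abelian categories and quasi-coherent sheaves*, arXiv:1211.3678. Theorem numbers refer to the arXiv version.

[S2] D. Schäppi, *Which abelian tensor categories are geometric?*, arXiv:1312.6358.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, 1971.

[St] G. Stefanich, *Tannaka duality and 1-affineness*, arXiv:2311.04515.
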